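\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\wotimes}{\overset{\mathrm{w}}{\otimes}}
\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
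\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Smooth Poisson cohomology of singular fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A map $f:M^n\to N^{n-2}$ between manifolds with volume forms defines a Poisson structure whose leaves lie in the fibres. We compute its smooth Poisson cohomology, globally and in all degrees, for generic proper maps in every dimension and for broken Lefschetz and wrinkled fibrations on closed four-manifolds. The answer is given by the cohomology of the fibres, the singularities of $f$ and the area of the leaves. For these four-dimensional fibrations, and for stable maps with $n\le 7$, the area classifies the Poisson structures up to isotopy. We also answer a question of Toussaint and Zeiser on the role of the division groups.
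\end{abstract}

\maketitle

\section{Introduction}

A Poisson structure $\pi$ on a manifold $M$ makes the multivector fields into a complex with differential $d_\pi=[\pi,\cdot]$ \cite{Lic77}. Its cohomology $H^\bullet(M,\pi)$ gives the algebra $\Cas$ of Casimir functions in degree $0$, the Poisson vector fields modulo the Hamiltonian ones in degree $1$, and the first order deformations in degree $2$. When the leaves are the fibres of a bundle, Xu \cite{Xu92} expressed these groups through the cohomology of the fibres and the variation of the symplectic form. Near singular leaves, smooth computations have mostly treated one singularity at a time, as in \cite{MZ23,MZ22}. We extend Xu's description to a class of singular Poisson structures found on every closed oriented manifold of dimension at least three.

Let $f:M\to N$ be a proper map, with $\dim M=n\geq3$ and $\dim N=k=n-2$, and let $C$ be its critical set. Choose smooth volume forms $\mu$ on $M$ and $\nu$ on $N$, and put $\varphi=f^*\nu$. The \emph{Jacobi-Poisson structure} of these data is defined by
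\begin{equation}\label{eq:pi}
\pi(dg,dh)\,\mu=dg\wedge dh\wedge\varphi .
\end{equation}
It vanishes exactly on $C$. Garc\'ia-Naranjo, Su\'arez-Serrato and Vera \cite{GSV15} used this construction to obtain Poisson structures from broken Lefschetz fibrations.

The formal cohomology of \eqref{eq:pi} was computed for weighted homogeneous isolated singularities by Pichereau \cite{Pic06} for $n=3$ and by Pelap \cite{Pel09} for $n=4$. Batakidis and Vera \cite{BV20} studied the formal cohomology at the singular points of a broken Lefschetz fibration, and B\'arcenas and Torres Orozco \cite{BT22} studied the effect of the monodromy on certain classes. Toussaint and Zeiser \cite{TZ24} determined the formal cohomology at a Lefschetz point, correcting \cite{BV20}, as a first step towards the smooth groups. They also asked for the precise relation between formal Poisson cohomology and the division groups of de Rham and Saito, for arbitrary $f$.

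Our answer has three ingredients. All tensor products in the statements are over $C^\infty(N)$.
\begin{itemize}
\item \emph{Area.} Let $Y$ be the space of connected components of regular fibres. It is locally diffeomorphic to $N$. For $\eta\in\Omega^n(M)$ let $I(\eta)\in C^\infty(Y)$ be the integral of $\eta/\varphi$ over these components. Then $A=I(\mu)$ is the symplectic area, and we put $\cA=I(\Omega^n(M))$.
\item \emph{Cohomology of the fibres.} Let $R^q=R^qf_*\R$ be the sheaf on $N$ with stalks $H^q(f^{-1}(y))$. For analytic $f$ it is constructible. A constructible sheaf $F$ has a module $\cW(F)$ of smooth sections in the sense of Whitney, recalled in Section \ref{sec:whitney}. We put $\cW^q=\cW(R^q)$. We write $\cT\subset R^2$ for the subsheaf of classes which vanish on all nearby regular fibres.
\item \emph{Multivector fields along $f$.} The module $\X^j(f)=\Gamma(f^*\wedge^jTN)$ contains both $df(\X^j(M))$ and $\Cas\otimes\X^j(N)$. Their intersection $\fL^j$ consists of the \emph{liftable} fields. Let $\cN^j$ be the quotient of $\X^j(f)$ by their sum. It is supported on $C$.
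\end{itemize}

Recall that a \emph{fold} is a critical point with local model $(u,\xi)\mapsto(u,\xi_1^2+\xi_2^2\pm\xi_3^2)$.

\begin{definition}
A proper map $f$ is \emph{generic} if it is analytic for some analytic structures on $M$ and $N$, and:
\begin{itemize}
\item[(G1)] $df$ is transverse to the strata of linear maps of constant rank;
\item[(G2)] for each $y\in N$ the map $T_yN\to\bigoplus_{x\in C\cap f^{-1}(y)}\coker df_x$ is onto;
\item[(G3)] the folds which are the only critical point of their fibre are dense in $C$.
\end{itemize}
\end{definition}

Multijet transversality \cite{GG73}, applied with analytic perturbations, shows that generic maps are dense when $M$ is compact. Every proper stable map is generic, because it is equivalent to all nearby maps. For compact $M$ and $n\le7$, stable maps are open and dense \cite{Mat71}.

We say that a module has a \emph{filtration with quotients} $Q_1,\dots,Q_l$ if it has natural submodules $0=F_0\subset\dots\subset F_l$, the last being the whole module, with $F_i/F_{i-1}\cong Q_i$. As a vector space it is then the direct sum of the $Q_i$. Here is our main theorem.

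\begin{theorem}\label{thm:main}
Let $f$ be generic, and let $\mu$ and $\nu$ be any smooth volume forms.
\begin{enumerate}
\item[(a)] We have $\Cas=\cW^0$. A field $P\in\cW^0\otimes\X^j(N)$ is liftable if and only if $P(x)\in\wedge^j\im df_x$ at every fold $x$.
\item[(b)] If $\cT=0$, then $H^j(M,\pi)$ has a filtration with quotients
\[
\frac{\cA\otimes\X^{j-2}(N)}{\iota_{dA}\,\fL^{j-1}},\qquad \cN^{j-1},\qquad \cW^1\otimes\X^{j-1}(N),\qquad \{P\in\fL^j\mid\iota_{dA}P=0\}.
\]
For arbitrary $\cT$ the same holds with $\cA$ replaced by an extension
\[0\to\cW(\cT)\to\cH^2\to\cA\to0,\]
and with $\iota_{dA}$ replaced by the map $\partial$ of Proposition \ref{prop:filtration}, which lifts it up to sign.
\item[(c)] We have $\cT=0$ if, at each critical point, $df$ has corank one and the Hessian on $\ker df$ is not the zero form. This holds for all stable maps with $n\le7$.
\end{enumerate}
\end{theorem}

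Lefschetz points are not generic, and they contribute further classes. We call a map $f$ from a closed oriented four-manifold to an oriented surface a \emph{singular fibration} if there is a finite set $\Lambda\subset M$ with the following properties. Near each point of $\Lambda$ there are complex coordinates in which $f$ is $t=zw$, with no condition on orientations. Each point of $\Lambda$ is the only critical point of its fibre. Over $N\setminus f(\Lambda)$ the map is stable, so it has only folds and cusps there. This covers Lefschetz, achiral, broken Lefschetz and wrinkled fibrations in general position. In particular every closed oriented four-manifold has one \cite{Lek09}.

Write $t=t_1+it_2$. For $x\in\Lambda$ put $O_x=\C[[z,w]]$ and $Z_x=\C[[z,w]]/\C[[zw]]$. Define two more real vector spaces according to whether the vanishing cycle separates its component of the fibre:
\[
\begin{array}{l|l|l}
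 & U_x\subset O_x & V_x\\ \hline
\text{non-separating} & \C[[zw]] & \C[[t,\bar t]]\\
\text{separating} & \{h\in\C[[zw]]\mid h(0)\in\R\} & \bar t\;\R[[t_1,t_2]]
\end{array}
\]
Let $O,Z,U,V$ be the direct sums over $\Lambda$. Let $c$ be the number of cusps plus the number of components of fibres which contain two folds.

\begin{theorem}\label{thm:four}
For a singular fibration and any smooth volume forms, the groups $H^j(M,\pi)$ have filtrations with the following quotients:
\begin{align*}
H^0:&\quad \cW^0;\\
H^1:&\quad \cW^1,\quad V,\quad U,\quad \{v\in\fL^1\mid v(A)=0\};\\
H^2:&\quad \cA/\iota_{dA}\fL^1,\quad Z,\quad \cW^1\otimes\X^1(N),\quad V^2,\quad U\cap iU,\quad\{P\in\fL^2\mid\iota_{dA}P=0\};\\
H^3:&\quad Z,\quad (\cA\otimes\X^1(N))/\iota_{dA}\fL^2,\quad Z\oplus\R^c,\quad \cW^1\otimes\X^2(N),\quad V;\\
H^4:&\quad O/U,\quad \cA .
\end{align*}
Liftability is the condition of Theorem \ref{thm:main}(a) at the folds. At a Lefschetz point, $\fL^\bullet$ is generated by $r\partial_r$ and $\partial_\theta$, where $t=re^{i\theta}$.
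\end{theorem}

These results give a classification of the Poisson structures \eqref{eq:pi}.

\begin{corollary}\label{cor:class}
Let $f$ be a singular fibration, or a generic map with $\cT=0$. Let $\pi_0$ and $\pi_1$ be defined by $f$ and two choices of positive volume forms. Some isotopy of $M$ preserving every fibre carries $\pi_0$ to $\pi_1$ if and only if every leaf in a regular fibre has the same area for $\pi_0$ and $\pi_1$. For an arbitrary generic map, equality of the areas leaves exactly one obstruction, and it lies in $\cW(\cT)$.
\end{corollary}

This is a smooth and global counterpart of the formal normal form in \cite[Corollary 1.4]{TZ24}. For Morse functions on symplectic surfaces, results of this kind go back to \cite{CV79,DMT94}; see also \cite{IKM16}.

Both theorems rest on a statement about arbitrary singularities. Write $\Omega^m=\Omega^m(M)$, and let $\cB^m\subset\Omega^m$ be the $C^\infty(M)$-module generated by $f^*\Omega^m(N)$. The division groups \cite{Sai76} are
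\[\cD^q=\{\beta\in\Omega^q\mid\beta\wedge\varphi=0\}/\,\Omega^{q-1}\wedge\cB^1 .\]
Let $\bar\cB^m$ consist of the $m$-forms which lie in $\cB^m$ away from $C$, and put
\[
\cG^m=\bar\cB^m+\Omega^1\wedge\cB^{m-1},\qquad \cD^{1,m}=\bar\cB^m/\cB^m,\qquad \cD^{2,m}=\ker(\iota_\pi|_{\Omega^m})/\cG^m .
\]
Thus $\cD^{1,1}=\cD^1$, and $\cD^{2,2}=\cD^2$ as soon as $\cD^{1,2}=0$. Related division properties appear in \cite{Jak21}. Let $\cH^0,\cH^1,\cH^2$ be the cohomology groups of the complex
\begin{equation}\label{eq:K}
K:\qquad K^0=\Omega^0\,\varphi\xrightarrow{\ d\ }K^1=\Omega^1\wedge\varphi\xrightarrow{\ d\ }K^2=\Omega^n .
\end{equation}
The \emph{depth} of $f$ is the least height of the ideal generated by the coefficients of $\varphi$ in the analytic or formal local rings of $M$.

\begin{theorem}\label{thm:division}
Let $f$ be proper and analytic with $C$ nowhere dense. Alternatively, let $f:(\R^n,0)\to(\R^k,0)$ be formal with $\varphi\ne0$, use formal coefficients throughout, and put $\cW^0=\R[[y_1,\dots,y_k]]$ and $\cW^q=0$ for $q>0$.
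\begin{enumerate}
\item[(a)] The group $H^j(M,\pi)$ has a filtration with quotients
\[\coker\partial^{j-1},\qquad\cN^{j-1},\qquad\cH^1\otimes\X^{j-1}(N),\qquad\ker\partial^j,\]
where $\partial^j:\cP^j\to\cQ^{j+1}$ is a map between extensions
\[
0\to\cD^{2,n-j}\to\cP^j\to\fL^j\to0,\qquad 0\to\cH^2\otimes\X^{j-2}(N)\to\cQ^j\to\cD^{1,n-j}\to0 .
\]
\item[(b)] There is a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to H^q(\sE)\to\cW^q\to\cH^q\to H^{q+1}(\sE)\to\cdots .
\end{equation}
The complex $\sE$ is exact away from $C$. It has a complete filtration whose graded pieces are the function-linear complexes $\sE_q$ of \eqref{eq:Eq}, and $H^q(\sE_q)=\cD^q$.
\item[(c)] If the depth is at least $2$, then $\cD^{1,m}=0$, $\cH^0=\cW^0$ and $\cW^1\subset\cH^1$. If it is at least $3$, then also $\cD^{2,m}=0$, $\cH^1=\cW^1$ and $\cW^2\subset\cH^2$.
\end{enumerate}
\end{theorem}

The formal case is our answer to \cite[Question 1.6]{TZ24}. Isolated complete intersection singularities have depth $3$ \cite{Loo84}. For them only three quotients remain, in every dimension and without homogeneity, and $\cH^2$ is the Brieskorn module.

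\begin{remark}
We do not determine the extensions between the quotients, nor the Gerstenhaber bracket. We know no generic map with $\cT\neq0$.
\end{remark}

\subsection*{Strategy of the proof of Theorem \ref{thm:main}}
We filter the Poisson complex by the number of directions tangent to the leaves, as one does in the regular case. The division groups measure how this filtration degenerates along $C$. What remains is the complex $K$, a variant of the foliated complex of \cite{MZ22}.

To compute $K$ we compare it with the de Rham complex of jets along the graph of $f$. This is a smooth version of Hartshorne's construction \cite{Har75}. A theorem of Kashiwara and Schapira \cite{KS96} gives its cohomology for every proper analytic map, with no estimates or normal forms needed. For $N$ a point, compare \cite{BP08}. The difference between the two complexes is $\sE$. It is controlled by depth, as in the holomorphic relative de Rham lemma \cite{Gre75}. Depth also shows that a class in $H^3(\sE)$ is determined by its restriction to the folds, and there it can be read off from the asymptotics of areas.

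\subsection*{Organization of the paper}
Section \ref{sec:interp} illustrates the results and Section \ref{sec:prel} collects the tools. Sections \ref{sec:div} and \ref{sec:poisson} prove Theorem \ref{thm:division}. Section \ref{sec:area} studies the map $I$. Theorem \ref{thm:main}, Theorem \ref{thm:four} and Corollary \ref{cor:class} are proved in Sections \ref{sec:main}, \ref{sec:lef} and \ref{sec:class}.

\section{An interpretation of the results}\label{sec:interp}

\subsection{Folds}
Suppose that a fibre has a fold as its only critical point. The nearby critical values form a wall $\{t=0\}$. Let $F_0$ be the singular fibre and $F_\pm$ the fibres on the two sides. Near the wall, an element of $\cW^q$ consists of two functions with values in $H^q(F_\pm)$, smooth up to the wall, and of a formal series in $t$ along the wall with values in $H^q(F_0)$ which maps to both Taylor series. The module $\cA$ is generated there by $A$ and the image of $\cW^2$, by the proof of Lemma \ref{lem:fold}. Proposition \ref{prop:symbols} describes $\cA$ near more degenerate points.

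\subsection{Infinitesimal deformations}
The four quotients of $H^2$ in Theorem \ref{thm:main} have the following meaning. The first records the changes of area which no liftable vector field produces. The second records the deformations of the map $f$, and it vanishes when $f$ is stable. The third deforms the foliation by creating holonomy. The fourth increases the rank of $\pi$.

For example, project the round sphere $S^4\subset\R^5$ to $\R^2$, with image the unit disc $\bar D$. Then $A$ is a multiple of $\sqrt{1-|y|^2}$. We have $\cW^1=0$ and $\cA=A\cdot C^\infty(\bar D)$, and $\fL^1$ consists of the vector fields on $\bar D$ tangent to the boundary. Hence $H^2(S^4,\pi)=\R$, detected by the area of the largest leaf.

\subsection{Lefschetz fibrations}
Let the fibres be connected. Near a critical value, $\cA$ consists of the functions $a\log r+b$ with $a$ and $b$ smooth, and $A=a_0\log r+b_0$ with $a_0(0)\ne0$ (Section \ref{sec:lef}). Put $E=r\partial_r$ and
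\[\Delta=(a_0+Eb_0)\,\partial_\theta a_0-(Ea_0)\,\partial_\theta b_0 .\]
Since $E(A)$ tends to $a_0(0)$, all functions flat at $0$ lie in $\iota_{dA}\fL^1$ locally. Comparing Taylor series, the critical value contributes $\R[[t_1,t_2]]/(\Delta)$ to $\cA/\iota_{dA}\fL^1$. If $\Delta$ is not flat, then every $v\in\fL^1$ with $v(A)=0$ is flat at the critical value. In that case the formal classes of \cite{TZ24} which move the base do not extend to $M$.

\subsection{The top degree}
We have $H^n(M,\pi)\cong\cH^2$. For compact $M$, this is $C^\infty(M)$ modulo sums of Poisson brackets. So if $f$ is generic with $\cT=0$, a function is a sum of brackets exactly when its integral over every leaf in a regular fibre vanishes. For a singular fibration the failure of this statement is $O/U$.

\section{Preliminaries}\label{sec:prel}

In this section $f$ is proper and analytic, and $C$ is nowhere dense.

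\subsection{Poisson homology}
We normalize contractions by $\iota_\pi(\alpha\wedge\beta)=\pi(\alpha,\beta)$ for $1$-forms, so that $\iota_\pi\mu=\varphi$. This form is closed. Therefore $X\mapsto\iota_X\mu$ identifies $d_\pi$, up to sign, with
\[\delta=\iota_\pi d-d\iota_\pi\]
\cite[Proposition 4.18]{LPV13}. So $H^j(M,\pi)$ is the homology of $(\Omega^\bullet,\delta)$ in degree $n-j$.

\subsection{Analytic and smooth modules}
Let $\cO$ be the sheaf of analytic functions on $M$, and let $\cJ\subset\cO$ be the ideal of maximal minors of $df$. We use the following facts; see \cite[Chapter VI]{Mal66} and \cite[Chapter 19]{Eis95}.
\begin{itemize}
\item[(M1)] The ring $C^\infty_x$ is flat over $\cO_x$.
\item[(M2)] A smooth function which vanishes on a coherent analytic set is locally a smooth combination of analytic functions vanishing on it.
\item[(AB)] Over a regular local ring, the associated primes of a finitely generated module of projective dimension at most $l$ have height at most $l$. This follows from the Auslander--Buchsbaum formula.
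\end{itemize}
By (M1) and partitions of unity, a module built from analytic bundle maps by kernels, images and quotients is $\Gamma(\cM\otimes_\cO C^\infty)$, where $\cM$ is the corresponding coherent sheaf. This applies to $\wedge\,\varphi$ and $\iota_\pi$, since a change of volume forms only multiplies them by nowhere vanishing functions.

We also use \emph{successive approximation}: if a complex has a complete decreasing filtration, and $H^i$ vanishes for all graded pieces, then $H^i$ of the complex vanishes.

\begin{lemma}\label{lem:flat}
\begin{enumerate}
\item[(a)] If a bounded complex of analytic vector bundles is exact away from $C$, then its sections flat along $C$ form an exact complex.
\item[(b)] If $\eta\in\Omega^n$ is flat along $C$, then the measure $f_*\eta$ has a smooth density.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are local on $M$. By the {\L}ojasiewicz inequality, a function flat along $C$ can be divided by an analytic function whose zeros lie in $C$, and the quotient is flat.

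For (a), let $b$ be the differential and $b^*$ its transpose in an analytic trivialization. The operator $bb^*+b^*b$ commutes with $b$ and is invertible away from $C$. Its inverse preserves flat sections, so $b^*(bb^*+b^*b)^{-1}$ is a contracting homotopy.

For (b), a coordinate field $v$ on $N$ has the lift $\tilde v=df^T(df\,df^T)^{-1}v$ away from $C$. The form $d\iota_{\tilde v}\eta$ is flat along $C$, and its push-forward is the distributional derivative $\mathcal L_vf_*\eta$. So all derivatives of $f_*\eta$ are measures, and $f_*\eta$ is smooth.
\end{proof}

\begin{lemma}\label{lem:density}
Assume {\rm(G1)}. Then $f$ has depth at least $3$, and $\cJ C^\infty$ is the ideal of smooth functions vanishing on $C$. Let $\cM$ be a coherent sheaf, locally killed by a power of $\cJ$, whose stalks have only associated primes of height at most $3$. If a section of $\cM\otimes C^\infty$ vanishes near each point of a dense subset of $C$, then it is zero.
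\end{lemma}

\begin{proof}
Let $df_x$ have corank $l\geq1$. After row and column operations, $\cJ_x$ is generated by the maximal minors of an $l\times(l+2)$ matrix vanishing at $x$. By (G1) its entries are part of a coordinate system. The generic determinantal ideal is homogeneous and prime of height $3$ \cite{BrV88}, and hence $\cJ_x$ is prime of height $3$.

The points of corank one form a manifold of dimension $n-3$ which accumulates at $x$. So no larger ideal vanishes on $C$. Thus $C$ is coherent with ideal $\cJ$, and (M2) gives the second claim.

The only possible associated prime of $\cM_x$ is $\cJ_x$. Let $\cM_i\subset\cM$ be the annihilator of $\cJ^i$. Multiplication by generators of $\cJ^i$ embeds $\cM_{i+1}/\cM_i$ in a sum of copies of $\cM_1$. At $x$ the latter is torsion free over $\cO/\cJ$, so it embeds in a free $\cO/\cJ$-module. These embeddings persist near $x$, and by (M1) they persist after tensoring with $C^\infty$. This reduces the last claim to $\cM=\cO/\cJ$. There it says that a smooth function vanishing on a dense subset of $C$ vanishes on $C$.
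\end{proof}

\subsection{Whitney sections}\label{sec:whitney}
Constructible means $\R$-constructible, that is, locally constant of finite rank on the strata of a subanalytic stratification. The following is stated in \cite{KS96} with complex coefficients, and we take real parts.

\begin{theorem}[{\cite[Sections 2 and 3]{KS96}}]\label{thm:KS}
On a real analytic manifold $X$ there is an exact functor $F\mapsto F\wotimes C^\infty_X$ from constructible sheaves to sheaves of $C^\infty_X$-modules with an action of the differential operators $\mathscr D_X$. It commutes with restriction to open sets. It sends the constant sheaf on an open subanalytic set to the functions flat on the complement, and the constant sheaf on a closed subanalytic set to the Whitney jets on that set. If $p:X\to N$ is analytic and proper on the support of $F$, there is a natural isomorphism
\[
Rp_!F\wotimes C^\infty_N\;\cong\;Rp_!\,R\mathcal{H}om_{\mathscr D_X}(\mathscr D_{X\to N},F\wotimes C^\infty_X)
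\]
in the derived category of $\mathscr D_N$-modules.
\end{theorem}

We put $\cW(F)=\Gamma(N,F\wotimes C^\infty_N)$. This is exact in $F$. For a local system it is the module of smooth sections of the associated flat bundle. Restriction of $F$ to a point $y$ assigns to each section a Taylor series at $y$ with coefficients in $F_y$. These series determine the section. Indeed, this holds for the constant sheaf on an open simplex of a subanalytic triangulation, and $F$ is locally an iterated extension of such sheaves.

\begin{lemma}\label{lem:torsion}
An element of $\cW^2$ vanishes over the regular values if and only if it lies in $\cW(\cT)$.
\end{lemma}

\begin{proof}
Triangulate $N$ compatibly with $R^2$ and $f(C)$. The sheaf $\cT$ is the kernel of the natural map $R^2\to\bigoplus_\sigma R^2_\sigma\otimes\R_{\bar\sigma}$, where $\sigma$ runs over the open $k$-simplices. A Whitney jet on $\bar\sigma$ which vanishes on $\sigma$ is zero. Now use exactness.
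\end{proof}

\section{Division groups}\label{sec:div}

Let $f$ be as in Theorem \ref{thm:division}. In the formal case, ``away from $C$'' means over the field of fractions.

Let $\Gamma\subset M\times N$ be the graph of $f$. Let $\sD^i$ be the space of Whitney jets along $\Gamma$ of $i$-forms in the directions of $M$, and let $D$ be the de Rham differential along $M$. This is a complex of $C^\infty(N)$-modules, and it consists of the sections of a complex of sheaves on $M\cong\Gamma$. If $y$ are coordinates on $N$ and $s=f-y$, then
\[\sD^i=\Omega^i[[s_1,\dots,s_k]],\qquad D=d+\sum_adf_a\wedge\partial_{s_a}.\]

\begin{proposition}\label{prop:derham}
There is a $C^\infty(N)$-linear isomorphism $H^q(\sD)\cong\cW^q$, compatible with restriction to open subsets of $N$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:KS} to the projection $p:M\times N\to N$ and to $F=\R_\Gamma$. By the Spencer resolution, the right side is the direct image of the complex of soft sheaves $\sD$. The left side has cohomology sheaves $R^q\wotimes C^\infty_N$. Now take global sections.

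The isomorphism is linear over analytic functions. By Taylor's formula it is linear over smooth functions, because a section is determined by its Taylor series. In the formal case $\sD$ is the formal de Rham complex in $x$ with parameters $y$, and we use the Poincar\'e lemma.
\end{proof}

Over the regular values this isomorphism is the restriction of forms to the fibres.

Define a chain map $\rho:\sD\to K$ by $\rho(\sigma)=\sigma|_{s=0}\wedge\varphi$. The \emph{division complex} is its shifted cone
\[\sE^i=\sD^i\oplus K^{i-1},\qquad D(\sigma,\kappa)=(D\sigma,\rho\sigma-d\kappa).\]
The exact sequence of the cone is \eqref{eq:les}.

Give weight $i+p$ to the elements of $\sD^i$ which vanish to order $p$ along $\Gamma$, and give weight $i$ to $K^i$. The elements of weight at least $q$ form a subcomplex $F^q\sE$. This filtration is complete by Borel's lemma. With $\cS^p=\Gamma(f^*S^pT^*N)$, the graded piece of weight $q$ is
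\begin{equation}\label{eq:Eq}
\sE_q:\qquad \cS^q\to\Omega^1\otimes\cS^{q-1}\to\dots\to\Omega^{q-1}\otimes\cS^1\to\Omega^q\xrightarrow{\ \wedge\varphi\ }K^q ,
\end{equation}
in degrees $0,\dots,q+1$. Here the tensor products are over $C^\infty(M)$, the unlabelled arrows are $\sum_a df_a\wedge\partial_{s_a}$, and $K^q=0$ for $q>2$. By definition $H^q(\sE_q)=\cD^q$. The complex $\sE_2$ is the Eagon--Northcott complex of $df$.

Away from $C$, complete the $df_a$ to a coframe by $1$-forms $e_1,e_2$. Then $\sum_a df_a\wedge\partial_{s_a}$ is the polynomial de Rham differential in $s$, with coefficients in the exterior algebra on $e_1,e_2$. So every $\sE_q$ is exact away from $C$, and so is $\sE$ by successive approximation. This proves Theorem \ref{thm:division}(b).

\begin{proposition}\label{prop:depth}
Let $f$ have depth at least $l$, where $l\le3$. Then $H^i(\sE_q)=0$ for all $i<l$ and all $q$, and hence $H^i(\sE)=0$ for $i<l$. For $l=3$, the coherent sheaves underlying the $H^3(\sE_q)$ have only associated primes of height at most $3$.
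\end{proposition}

\begin{proof}
The complex $\sE_0$ is exact. The only cohomology of $\sE_1$ is $\cD^1\subset\Omega^1/\cB^1$. This module is killed by a power of $\cJ$, and $\Omega^1/\cB^1$ has projective dimension at most $1$. So $\cD^1=0$ for $l\ge2$, by (AB).

For $q\geq2$, the complex $\sE_q$ consists of free modules at each point, and its cohomology is killed by a power of $\cJ$. If it is exact in degrees less than $i$, then $\sE_q^i/\im\sE_q^{i-1}$ has projective dimension at most $i$. By (AB), its submodule $H^i(\sE_q)$ has only associated primes of height at most $i$. These primes contain $\cJ$, so there are none if $i<l$. Induction on $i$ finishes the proof.
\end{proof}

Together with \eqref{eq:les}, this proves the claims about $\cH^q$ in Theorem \ref{thm:division}(c).

\section{The Poisson complex}\label{sec:poisson}

Since $C$ is nowhere dense, $\cB^m=C^\infty(M)\otimes\Omega^m(N)$. Contraction with $\nu$ identifies $\cB^{k-j}$ with $\X^j(f)$, and $\Omega^{k-j}(N)$ with $\X^j(N)$. For $X\in\X^j(M)$ we have
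\[\iota_\pi\iota_X\mu=\iota_X\varphi=\iota_{df(X)}\nu .\]
So $\iota_\pi$ maps $\Omega^m$ into $\cB^{m-2}$, and for $m=n-j$ it corresponds to $df:\X^j(M)\to\X^j(f)$. It commutes with multiplication by $\cB^\bullet$ and it kills $\cG^m$. Note also that $\cH^0=\Cas$.

The map $\alpha\otimes\theta\mapsto\alpha\wedge f^*\theta$ induces an isomorphism
\begin{equation}\label{eq:gr}
K^1\otimes\Omega^{m-1}(N)\cong(\Omega^1/\bar\cB^1)\otimes\Omega^{m-1}(N)\cong\cG^m/\bar\cB^m .
\end{equation}
Indeed, it is onto by definition. It is injective away from $C$, and an element of $K^1$ which vanishes away from $C$ is zero.

\begin{proposition}\label{prop:filtration}
For $m=n-j$ put
\[
\cP^j=\{\beta\in\Omega^m\mid\iota_\pi\beta\in\Cas\otimes\,\Omega^{m-2}(N)\}/\cG^m,\qquad \cQ^j=\bar\cB^m/\delta\cG^{m+1}.
\]
Then $\partial^j[\beta]=[\delta\beta]$ defines a map $\cP^j\to\cQ^{j+1}$, and Theorem \ref{thm:division}(a) holds.
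\end{proposition}

\begin{proof}
The definition of $\delta$ gives three formulas. First, $\delta\bar\cB^m=0$, as one checks away from $C$. Second, for $\alpha\in\Omega^1$ and $\theta\in\Omega^{m-1}(N)$,
\[\delta(\alpha\wedge f^*\theta)=(\iota_\pi d\alpha)\,f^*\theta,\qquad\text{where }(\iota_\pi d\alpha)\,\mu=d(\alpha\wedge\varphi).\]
Third, if $\beta\in\Omega^m$ and $\iota_\pi\beta=\sum g_if^*\theta_i$, then
\[\delta\beta\equiv-\sum dg_i\wedge f^*\theta_i\mod\cB^{m-1}.\]
So $\delta$ maps $\Omega^m$ to $\cG^{m-1}$ and $\cG^m$ to $\cB^{m-1}$. Under \eqref{eq:gr}, the last two formulas are the two differentials of $K$, tensored with forms on $N$.

In particular, the numerator of $\cP^j$ is exactly $\delta^{-1}(\bar\cB^{m-1})$, and $\partial^j$ is well defined. The map $\iota_\pi$ sends $\cP^j$ onto $\fL^j$ with kernel $\cD^{2,m}$. Also $\cB^m/\delta\cG^{m+1}=\cH^2\otimes\Omega^m(N)$. This gives the two extensions.

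Now filter the homology in degree $m$ by the classes represented in $\bar\cB^m$, in $\cG^m$ and in $\Omega^m$. The first quotient is $\bar\cB^m/(\bar\cB^m\cap\im\delta)=\coker\partial^{j-1}$. The last consists of the elements of $\Omega^m/\cG^m$ represented by cycles, and so it is $\ker\partial^j$. The middle one is
\[
\big(\ker(d|_{K^1})\otimes\Omega^{m-1}(N)\big)\big/(d\otimes1)(\iota_\pi\Omega^{m+1}).
\]
It maps onto $\cH^1\otimes\Omega^{m-1}(N)$, with kernel
\[\cB^{m-1}/\big(\iota_\pi\Omega^{m+1}+\Cas\otimes\,\Omega^{m-1}(N)\big)=\cN^{j-1}.\qedhere\]
\end{proof}

The next lemma completes the proof of Theorem \ref{thm:division}.

\begin{lemma}\label{lem:pd}
If the depth is at least $2$, then $\cD^{1,m}=0$. If it is at least $3$, then $\cD^{2,m}=0$, and the coherent sheaf underlying $\X^j(f)/df(\X^j(M))$ has projective dimension at most $3$.
\end{lemma}

\begin{proof}
The module $\bar\cB^m$ is the kernel of an analytic bundle map, since it is defined by $\beta\wedge\cB^{k-m+1}=0$. So we may argue in the analytic or formal local rings. Both $\cD^{1,m}$ and $\cD^{2,m}$ are killed by a power of $\cJ$.

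The module $\cD^{1,m}$ lies in $\Omega^m/\cB^m$, which has projective dimension at most $1$. By (AB) it vanishes if the depth is at least $2$. In that case \eqref{eq:gr} shows that $\cG^m$ has projective dimension at most $1$. Hence $\Omega^m/\cG^m$ has projective dimension at most $2$. If the depth is at least $3$, its submodule $\cD^{2,m}$ vanishes by (AB). Then $\iota_\pi$ embeds $\Omega^m/\cG^m$ in the free module $\cB^{m-2}$, and the last claim follows.
\end{proof}

By Stokes' theorem, $I$ descends to a surjection $I:\cH^2\to\cA$.

\begin{lemma}\label{lem:dA}
Let $f$ be proper, analytic and of depth at least $2$. If $[\beta]\in\cP^j$ maps to $P\in\fL^j$, then $(I\otimes1)\,\partial^j[\beta]=\pm\iota_{dA}P$.
\end{lemma}

\begin{proof}
Let $f_!$ denote integration of forms over the components of regular fibres. It takes values in forms on $Y$ and commutes with $d$. If $\iota_\pi\gamma=\sum g_if^*\theta_i$, then $f_!\gamma=\sum I(g_i\mu)\theta_i$. Put $\theta=\iota_\pi\beta=\iota_P\nu$, viewed as a form on $Y$. Then $f_!\beta=A\theta$, and
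\[(I\otimes1)[\delta\beta]=f_!d\beta-A\,d\theta=dA\wedge\theta .\]
Under contraction with $\nu$ this corresponds to $\pm\iota_{dA}P$.
\end{proof}

\section{The area of the leaves}\label{sec:area}

In this section $f$ is generic. By Lemma \ref{lem:density} it has depth at least $3$. By (G2) each fibre has finitely many critical points, so $R^3=0$. Thus \eqref{eq:les} gives an exact sequence
\begin{equation}\label{eq:H2}
0\to\cW^2\to\cH^2\to H^3(\sE)\to0,
\end{equation}
in which $[\eta]$ maps to $[(0,\eta)]$.

\begin{lemma}\label{lem:fold}
Let $x$ be a fold which is the only critical point of its fibre. If $I(\eta)=0$, then $(0,\eta)\in\sE^3$ is exact near $x$.
\end{lemma}

\begin{proof}
Choose coordinates in which $f$ is $(u,t)=(u,Q(\xi))$ with $Q=\xi_1^2+\xi_2^2\pm\xi_3^2$, and let $\mu_0$ be the coordinate volume form. We have $d(h\,d\xi_a\wedge du\wedge dQ)=X_a(h)\mu_0$, where $X_1,X_2,X_3$ is a basis of $\mathfrak{so}(Q)$. This Lie algebra is semisimple. So each homogeneous polynomial in $\xi$ is a multiple of a power of $Q$ plus a sum of terms $X_a(h_a)$. By Borel's lemma,
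\[\eta=\chi\,a(u,Q)\,\mu_0+d\kappa+\eta'.\]
Here $\chi$ is a cut-off function equal to $1$ near $x$, the function $a$ is smooth, $\kappa\in K^1$, and $\eta'$ is flat along $C$ over a neighbourhood of $f(x)$.

We push this identity forward to that neighbourhood. The forms $\eta$ and $d\kappa$ give zero, and $\eta'$ gives a smooth density by Lemma \ref{lem:flat}(b). Up to a smooth function, the density of $f_*(\chi\mu_0)$ is a non-zero constant times $\sqrt{\max(\pm t,0)}$. In the definite case this follows by differentiating the volume of a ball. In the indefinite case, the part $\{|\xi_3|\le\varepsilon\}$ of the fibre contributes a constant times the length of $\{|\xi_3|\le\varepsilon,\ \xi_3^2+t\ge0\}$, and the rest contributes a smooth function.

So $a(u,t)\sqrt{\max(\pm t,0)}$ is smooth, and $a$ is flat along $t=0$. Therefore $\eta-d\kappa$ is flat along $C$ near $x$. The elements of $F^2\sE$ whose coefficients are flat along $C$ form an exact complex, by Lemma \ref{lem:flat}(a) and successive approximation. This complex contains the cocycle $(0,\eta-d\kappa)$.
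\end{proof}

\begin{proposition}\label{prop:area}
The kernel of $I:\cH^2\to\cA$ is $\cW(\cT)$.
\end{proposition}

\begin{proof}
Let $\zeta\in F^q\sE^3$ be a cocycle which is exact near each fold as in Lemma \ref{lem:fold}. Near such a fold write $\zeta=D\lambda$. Since $H^2(\sE_p)=0$ for all $p$, we can change $\lambda$ by coboundaries until it lies in $F^q\sE^2$. So the class of $\zeta$ in $H^3(\sE_q)$ vanishes near these folds. By (G3), Proposition \ref{prop:depth} and Lemma \ref{lem:density}, this class vanishes globally. Subtracting an element of $D(F^q\sE^2)$, we move $\zeta$ into $F^{q+1}\sE$. We repeat this, and completeness shows that $\zeta$ is exact.

Now let $I(\eta)=0$. By Lemma \ref{lem:fold} the argument applies to $\zeta=(0,\eta)$, and so $[\eta]\in\cW^2$ by \eqref{eq:H2}. Over the regular values $f$ is a bundle of closed oriented surfaces. There $\cW^2=\cH^2$ and $I$ is injective. So an element of $\cW^2$ is killed by $I$ exactly when it vanishes over the regular values. Lemma \ref{lem:torsion} finishes the proof.
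\end{proof}

\begin{proposition}\label{prop:T}
Suppose that at each critical point $df$ has corank one and the Hessian on $\ker df$ is not the zero form. Then $\cT=0$.
\end{proposition}

\begin{proof}
Fix $y\in N$. Near a critical point of $f^{-1}(y)$ we can write $f=(u,\psi(u,\xi))$, with $d\psi(0)=0$ and
\[\psi(0,\xi)=\xi_3^2+h(\xi_1,\xi_2).\]
The analytic function $h$ has an isolated critical point.

We claim that one of the sets $\{\pm\psi(0,\xi)\geq0\}$ meets a small sphere in a disjoint union of discs, possibly empty. The punctured germ of $\{\xi_3^2+h\le0\}$ is homotopy equivalent to that of $\{h\le0\}$. The latter is a union of disjoint sectors, unless $h<0$ on a punctured neighbourhood of $0$. In the first case $\{\psi\le0\}$ meets the sphere in discs. In the second it meets the sphere in an annulus, and $\{\psi\ge0\}$ meets it in two discs. This proves the claim.

By (G2) there is a vector $v\in T_yN$ whose image in each $\coker df_x$ is non-zero and points to the side given by the claim. Let $\gamma$ be an analytic arc through $y$ with velocity $v$. It is transverse to $f$ near $y$. So $f^{-1}(\gamma)$ is a three-manifold, and the parameter of $\gamma$ defines a proper analytic function $g$ on it with zero set $f^{-1}(y)$. In the coordinates above,
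\[\psi(0,\xi)=g(\xi)\,(v_k+o(1)).\]
Hence near each critical point, $\{g\ge0\}$ meets a small sphere in discs.

For small $t>0$ the real Milnor fibre $\{g=t\}$ in a small ball is homeomorphic to the part $\{g\geq0\}$ of the boundary sphere, by the usual flow argument \cite{Mil68}. So $f^{-1}(\gamma(t))$ is a regular fibre, and $f^{-1}(y)$ is obtained from it by collapsing discs, identifying finitely many points and adding isolated points. The map $H^2(f^{-1}(y))\to H^2(f^{-1}(\gamma(t)))$ is therefore an isomorphism, and $\cT_y=0$.
\end{proof}

For completeness we describe the part of $\cA$ which does not come from $\cW^2$.

\begin{proposition}\label{prop:symbols}
Suppose that $df$ has corank at most one everywhere, so that $C$ is a manifold. Then $\cA/I(\cW^2)$ has a complete decreasing filtration indexed by $q\geq2$, and each graded piece is the space of sections of a line bundle over $C$.
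\end{proposition}

\begin{proof}
By \eqref{eq:H2} and Proposition \ref{prop:area} the quotient is $H^3(\sE)$. Write $f=(u,\psi(u,\xi))$ locally. In $\sE_q$ the forms $du_a$ cancel against $s_1,\dots,s_{k-1}$. For $q\ge2$ what remains is the Koszul complex of the three functions $\partial\psi/\partial\xi_a$. By (G1) these are part of a coordinate system, and they define $C$. So $\sE_q$ has cohomology only in degree $3$, where it is the space of sections of a line bundle on $C$. The claim follows by completeness.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

By Lemma \ref{lem:density}, a generic map has depth at least $3$. Theorem \ref{thm:division} then gives
\[\Cas=\cW^0,\qquad \cH^1=\cW^1,\qquad\cP^j=\fL^j,\qquad\cQ^j=\cH^2\otimes\X^{j-2}(N).\]
Proposition \ref{prop:area} and Lemma \ref{lem:dA} now give (b).

In the normal form at a fold, $df(\X^j(M))$ consists of the fields whose components containing $\partial_t$ vanish on $C$. So the condition in (a) says that the class of $P$ in $\X^j(f)/df(\X^j(M))$ vanishes near every fold. By Lemma \ref{lem:pd} and (AB), Lemma \ref{lem:density} applies to this module. Hence the class vanishes, which proves (a).

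The first claim in (c) is Proposition \ref{prop:T}. The jets of corank at least two have codimension $2\cdot4=8$. Those of corank one with zero Hessian have codimension $3+6=9$. A stable map with $n\le7$ avoids both. \qed

\section{Proof of Theorem \ref{thm:four}}\label{sec:lef}

Proposition \ref{prop:filtration} and Lemma \ref{lem:dA} only use that $f$ is proper and that $C$ is nowhere dense, once $\cD^{1,m}=0$ is known. All the modules in them are modules of sections of fine sheaves on $N$. We may therefore compute these modules locally over $N$.

\subsection{Folds and cusps}
Over $N\setminus f(\Lambda)$ the map is stable, so Theorem \ref{thm:main} applies with $\cT=0$. Always $\cN^0=0$, and here $\cN^1=0$ by infinitesimal stability \cite{GG73}.

By Lemma \ref{lem:density}, $\cN^2$ is $C^\infty(C)$ modulo the restrictions of Casimirs. Since $\Cas=H^0(\sD)$, the Taylor series of a Casimir along a connected component of a fibre are pull-backs of a single series on $N$. So a Casimir takes the same value at two folds on one component, and its derivative along $C$ vanishes at a cusp.

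Conversely, a function on $C$ with these properties is a pull-back near each component of a fibre. This is clear at a transverse double point of $f(C)$. At a cusp, $f|_C$ has the form $\xi\mapsto(\xi^2,\xi^3)$, and a function with zero derivative at $0$ has the form $a(\xi^2)+\xi^3b(\xi^2)$ by Whitney's theorem on even functions. A partition of unity on $N$ then produces a Casimir. Thus $\cN^2=\R^c$ over $N\setminus f(\Lambda)$.

\subsection{The formal computation at a Lefschetz point}
Let $x\in\Lambda$. We work over a small disc around $f(x)$. There $f$ is analytic for a suitable structure: trivialize $f$ outside a neighbourhood of $x$, compatibly with the coordinates $(z,t)$ and $(w,t)$ on the two branches, and extend $z$ and $w$ to a complex structure on the fibre. Over the punctured disc $\cW^q$ is the module of sections of a flat bundle, so the local descriptions of $\cW^q$ agree on overlaps.

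Write $f=f_1+if_2$. A change of $\nu$ multiplies $\varphi$ by an invertible Casimir, so we may take $\varphi=df_1\wedge df_2$. We complexify, and put
\[S=\C[[z,w,\bar z,\bar w]],\qquad\mathfrak a=(z,w),\qquad T=z\partial_z-w\partial_w .\]
Then $\cJ=\mathfrak a\bar{\mathfrak a}$, so the depth is $2$. This ideal contains $|z|^2+|w|^2$ up to radical, and every function flat at $x$ is divisible by all powers of $|z|^2+|w|^2$. Hence the modules $\cD^{2,m}$, $H^i(\sE_q)$ and $\X^j(f)/df(\X^j(M))$ agree with their formal versions. By successive approximation, so does $H^i(\sE)$.

The following formal results agree with those of \cite{TZ24}. We derive them in the form that we need.

Let $e$ be the leafwise form $dz/z=-dw/w$. It is defined away from $x$, and $e\wedge df=dz\wedge dw$. Omitting the factor $\varphi$, the formal version of $K$ is
\[S\to\mathfrak a\,e\oplus\bar{\mathfrak a}\,\bar e\to S\,e\wedge\bar e,\qquad dg=T(g)e+\bar T(g)\bar e .\]
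It splits according to monomials. A monomial in $f$ and $\bar f$ gives a summand with zero differential. Any other monomial which involves both barred and unbarred variables gives an exact Koszul complex. Each remaining monomial gives one class, in degree $2$. Returning to real forms, and with $\mu_0$ the coordinate volume form, we get the formal cohomology groups
\begin{align*}
\hat\cH^1&=\{\RE(a(f)\,w\,dz)\wedge\varphi\mid a\in\C[[t,\bar t]]\},\\
\hat\cH^2&=\R[[f_1,f_2]]\,\mu_0\ \oplus\ \{d\gamma_g\mid g\in Z_x\},
\end{align*}
where $\gamma_g=\RE(g\bar e)\wedge\varphi$. Note that $\bar e\wedge\varphi$ is smooth at $x$.

The vector fields killed by $df$ are the combinations of $T$ and $\bar T$. So the kernel of $\iota_\pi$ on $3$-forms is $(Se\oplus S\bar e)\wedge\varphi$, and
\[\cD^{2,3}=\{\gamma_g\mid g\in O_x\}.\]
Next, $\Omega^2/\cG^2=\wedge^2\mathfrak a\oplus(\mathfrak a\otimes\bar{\mathfrak a})\oplus\wedge^2\bar{\mathfrak a}$. The middle summand embeds in $S$, because $z,w,\bar z,\bar w$ is a regular sequence. The outer summands are $S/\mathfrak a$ and $S/\bar{\mathfrak a}$. Hence
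\[\cD^{2,2}=\{\beta_g\mid g\in O_x\},\qquad\beta_g=\RE(g\,d\bar z\wedge d\bar w),\]
and a direct computation gives
\begin{equation}\label{eq:beta}
\beta_g\wedge df_1=\gamma_{ig},\qquad\beta_g\wedge df_2=\gamma_g .
\end{equation}
The other $\cD^{2,m}$ vanish. We represent $\gamma_g$ and $\beta_g$ by smooth forms, using a function supported near $x$ with Taylor series $g$.

Finally, the image of $df$ is $\mathfrak a\,\partial_t\oplus\bar{\mathfrak a}\,\partial_{\bar t}$ on vector fields and $\mathfrak a\bar{\mathfrak a}\,\partial_t\wedge\partial_{\bar t}$ on bivector fields. Near the component of the fibre through $x$, the Casimirs are the smooth functions of $t$, by Theorem \ref{thm:division}(c). This gives the stated generators of $\fL^\bullet$. It also shows that $x$ contributes $Z_x$ to each of $\cN^1$ and $\cN^2$.

\subsection{The vanishing cycle}
The formal version of \eqref{eq:les} gives $H^{q+1}(\sE)=\hat\cH^q$ for $q=1,2$. So over the disc we have an exact sequence
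\begin{equation}\label{eq:leflong}
0\to\cW^1\to\cH^1\to\hat\cH^1\to\cW^2\to\cH^2\to\hat\cH^2\to0 .
\end{equation}

Let $\chi$ be a cut-off function of $|z|^2+|w|^2$, equal to $1$ near $x$. After shrinking the disc, $d\chi$ is supported in a trivial bundle whose fibre consists of two open annuli. For forms supported in this bundle, $\rho$ is a quasi-isomorphism, since the $\sE_q$ have function-linear contracting homotopies there. A class of degree $2$ with such support is determined by its integrals over the two annuli.

Let $\alpha$ be a leafwise closed $1$-form on a punctured ball around $x$. Let $p(t)$ be its period on the vanishing cycle, normalized so that $\IM e$ has period $1$. The form $d\chi\wedge\alpha\wedge\varphi$ defines a class in $\cW^2$. Write $\epsilon$ for this class when $\alpha=\IM e$. By Stokes' theorem on the two annuli, in general
\begin{equation}\label{eq:neck}
[d\chi\wedge\alpha\wedge\varphi]=p\,\epsilon\in\cW^2 .
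\end{equation}
The two integrals of $\epsilon$ are opposite, so $\epsilon\in\cW(\cT)$ by Lemma \ref{lem:torsion}.

If the vanishing cycle is non-separating, then $\cT=0$ and $\epsilon=0$.

If it is separating, then $\cT$ is one-dimensional and supported at $f(x)$. So $\cW(\cT)$ is free of rank one over $\R[[t_1,t_2]]$. The branch $\{w=0\}$ lies on a smooth closed surface in the singular fibre, and this surface contains just one of the two annuli. Integration of $\sigma|_{s=0}$ over it is a linear functional on $H^2(\sD)$. It kills the multiples of $t_1$ and $t_2$, and it does not kill $\epsilon$. Therefore $\epsilon$ generates $\cW(\cT)$.

By \eqref{eq:neck}, the map $\hat\cH^1\to\cW^2$ sends the class with coefficient $a$ to $\pm\IM(ta)\,\epsilon$. In both cases its kernel is $V_x$, so
\begin{equation}\label{eq:H1}
0\to\cW^1\to\cH^1\to V_x\to0
\end{equation}
is exact. In the separating case its image is $(t_1,t_2)\epsilon$. Thus the image of $\cW(\cT)$ in $\cH^2$ is the line $\R\epsilon$ in the separating case, and zero otherwise.

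\begin{lemma}\label{lem:kerI}
Over the disc, $g\mapsto[d\gamma_g]$ maps $O_x$ onto the kernel of $I:\cH^2\to\cA$, and the kernel of this map is $U_x$.
\end{lemma}

\begin{proof}
We have $I(d\gamma_g)=0$ by Stokes' theorem. The image of $[d\gamma_g]$ in $\hat\cH^2$ vanishes exactly when $g=h(f)$ with $h\in\C[[t]]$. In that case choose a smooth function $h$ with this Taylor series, and represent $\gamma_g$ by $\chi\RE(h(f)\bar e)\wedge\varphi$. Then \eqref{eq:neck} gives $[d\gamma_g]=\IM h(0)\,\epsilon$ in $\cH^2$. This identifies the kernel with $U_x$, and shows that $\epsilon$ is in the image.

By the description of $\hat\cH^2$, any $\eta\in\Omega^4$ can be written as
\[\eta=\chi\,a(f)\mu_0+d\gamma_g+d\kappa+\eta',\]
with $a$ smooth, $\kappa\in K^1$ and $\eta'$ flat at $x$. Integrating $|dz/z|^2$ over $|t|/\varepsilon\le|z|\le\varepsilon$ shows that $f_*(\chi\mu_0)$ is a non-zero constant times $\log|t|$, plus a smooth function. By Lemma \ref{lem:flat}(b), $f_*\eta$ is then the same constant times $a\log|t|$, plus a smooth function.

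If $I(\eta)=0$, then $a\log|t|$ is smooth, and so $a$ is flat at $0$. By \eqref{eq:leflong}, $[\eta-d\gamma_g]$ comes from $\cW^2$. As in Proposition \ref{prop:area}, it comes from $\cW(\cT)$. Hence it is a multiple of $\epsilon$.
\end{proof}

For $\eta=\mu$ we have $a(0)\neq0$. So $A=a_0\log|t|+b_0$ with $a_0(0)\ne0$, and $dA$ has no zeros for small $t\ne0$.

\subsection{Conclusion}
We return to all of $N$. Lemma \ref{lem:kerI} and Proposition \ref{prop:area} give $\ker I\cong O/U$, which settles $H^4$. The group $H^0$ is given by Theorem \ref{thm:division}(c). By Lemma \ref{lem:dA}, $\partial^j$ is the middle arrow of a morphism of exact sequences
\[
\begin{array}{ccccccccc}
0&\to&\cD^{2,4-j}&\to&\cP^j&\to&\fL^j&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\,{\scriptstyle\pm\iota_{dA}}&&\\
0&\to&\ker I\otimes\X^{j-1}(N)&\to&\cH^2\otimes\X^{j-1}(N)&\to&\cA\otimes\X^{j-1}(N)&\to&0 .
\end{array}
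\]

For $j=1$ the left arrow is $\gamma_g\mapsto[d\gamma_g]$. It is onto, with kernel $U$.

For $j=2$ we have $\delta\beta_g\wedge df_a=\iota_\pi d(\beta_g\wedge df_a)$. By \eqref{eq:beta}, the left arrow is therefore
\[O\to(O/U)^2,\qquad g\mapsto([ig],[g]).\]
Its kernel is $U\cap iU$, and its cokernel is $O/(U+iU)=Z$.

The connecting map of the snake lemma vanishes for $j=1$, since its target is zero. For $j=2$, let $\iota_{dA}P=0$. Then $P$ vanishes near the component of the fibre through each $x\in\Lambda$, because $dA\neq0$ there. So $P$ is unchanged under multiplication by a suitable Casimir which vanishes near these components. Such a Casimir kills $\ker I$, and the connecting map is linear over Casimirs. Hence it vanishes for $j=2$ as well.

The snake lemma now gives $\ker\partial^j$ and $\coker\partial^j$. We have also found $\cN^1=Z$, $\cN^2=Z\oplus\R^c$ and, by \eqref{eq:H1}, $\cH^1/\cW^1=V$. Inserting all this in Proposition \ref{prop:filtration} proves Theorem \ref{thm:four}. \qed

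\section{Proof of Corollary \ref{cor:class}}\label{sec:class}

After rescaling, we may assume that $\pi_0$ and $\pi_1$ are defined by one form $\nu$ and by forms $\mu_0$ and $\mu_1$. A diffeomorphism $\phi$ with $f\circ\phi=f$ satisfies $\phi^*\pi_1=\pi_0$ if and only if $\phi^*\mu_1=\mu_0$. An isotopy preserving the fibres preserves their components, so equality of the areas is necessary.

We use Moser's argument \cite{Mos65} to show that the isotopy exists if and only if
\begin{equation}\label{eq:moser}
\mu_1-\mu_0=d\gamma\qquad\text{for some }\gamma\in\Omega^{n-1}\text{ with }\iota_\pi\gamma=0 .
\end{equation}
Given $\gamma$, put $\mu_\tau=\mu_0+\tau\,d\gamma$ and define $X_\tau$ by $\iota_{X_\tau}\mu_\tau=-\gamma$. The condition $\iota_\pi\gamma=0$ means that $df(X_\tau)=0$. Since $f$ is proper, the flow $\phi_\tau$ of $X_\tau$ exists for $\tau\in[0,1]$, and $\phi_\tau^*\mu_\tau=\mu_0$. Conversely, an isotopy $\phi_\tau$ with generator $X_\tau$ gives \eqref{eq:moser} with $\gamma=-\int_0^1\phi_\tau^*\iota_{X_\tau}\mu_1\,d\tau$.

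For a generic map $\cD^{2,n-1}=0$, so \eqref{eq:moser} says that $[\mu_1-\mu_0]=0$ in $\cH^2$. By Proposition \ref{prop:area}, the areas agree exactly when this class lies in $\cW(\cT)$. This proves the claims for generic maps.

For a singular fibration with equal areas, Lemma \ref{lem:kerI} and Proposition \ref{prop:area} show that $\mu_1-\mu_0$ is the sum of an element of $dK^1$ and of forms $d\gamma_g$. Both $K^1$ and the forms $\gamma_g$ are killed by $\iota_\pi$, so \eqref{eq:moser} holds. \qed

\end{document}
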